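\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\D}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\hF}{\widehat F}
\newcommand{\term}[1]{\medskip\noindent\textit{\textbf{#1}}.}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{\sc Remark}
\newtheorem{note}{\sc Note}

\title{Transitions of the Flecnodal and Parabolic Curves\\ in Families of Surfaces with Several Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\footnotesize {\bf Abstract.}
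Uribe-Vargas listed the $14$ local transitions of the flecnodal and parabolic curves in generic one-parameter families of surfaces in $\RP^3$. We prove that for every number of parameters there is a finite list, with polynomial models, up to homeomorphisms fibred over the parameter space. The same holds for the curve of inflections of binary implicit differential equations. For two-parameter families of surfaces we determine the list: it has exactly $19$ new transitions. From two parameters on, no countable list exists up to diffeomorphisms.
\smallskip

\noindent
{\em Keywords}: Surface, flecnodal curve, parabolic curve, bifurcation, implicit differential equations.
\smallskip

\noindent
MSC2020: 53A20, 58K15, 58K35, 58K40, 58K60, 34A09.}

\section*{Introduction and Main Results}

Mumford asked which local transitions of the flecnodal and parabolic curves occur in generic one-parameter families of smooth surfaces in $3$-space. Uribe-Vargas \cite{UV} answered this question, and its analogue for binary implicit differential equations (BIDE). We study both questions for $k$ parameters. We prove that the answer is a finite list for every $k$, and we find the list for surfaces when $k=2$.

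\emph{Smooth} means $C^\infty$. A family of surfaces is a smooth map $S\times\Lambda\to\RP^3$, $\dim\Lambda=k$, which is an immersion for each $\la\in\Lambda$. \emph{Generic} refers to a residual set of families.

\subsection{The Configuration and its Transitions}

Write the surface locally as $z=f(x,y)$, and put $Q_j(v)=\D_v^jf$ for a constant vector $v$. The tangent line with direction $v$ has at least $(n+1)$-point contact with the surface iff $Q_2(v)=\dots=Q_n(v)=0$. Let $H=\det Q_2$. The \emph{configuration} of the surface consists of the following sets.
\begin{itemize}
\item The \emph{elliptic domain} $H>0$, the \emph{hyperbolic domain} $H<0$ and the \emph{parabolic curve} $P=\{H=0\}$.
\item The \emph{flecnodal curve} $F$, where $Q_2$ and $Q_3$ have a common real root $v$. In the hyperbolic domain it has a \emph{left} and a \emph{right} branch, $F_\ell$ and $F_r$. They are distinguished by the sign of $Q_2(v,w)$, for a positive frame $(v,w)$.
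\item The \emph{special points}: \emph{flat umbilics} ($Q_2=0$); \emph{godrons} (the other points of $P\cap F$); \emph{nodes} ($H\ne0$ and $Q_2$ divides $Q_3$), called \emph{ellipnodes} or \emph{hyperbonodes} according to the sign of $H$; and \emph{biflecnodes} ($Q_2,Q_3,Q_4$ have a common real root), which are left or right when $H<0$.
\end{itemize}
The \emph{type} of a point records which of these sets contain it.

For a BIDE, $Q_2$ is an arbitrary field of quadratic forms on the plane, and $Q_j(v)=\D_v^{j-2}Q_2(v)$. The same definitions then give the discriminant, the curve of inflections, the folded singularities, the nodes and the bi-inflections of \cite{UV}. We allow all three coefficients of $Q_2$ to vanish at a point.

\term{Equivalence of Transitions}
Two germs of $k$-parameter families are \emph{equivalent} if a germ of homeomorphism $(q,\la)\mapsto(\Psi_1(q,\la),\Psi_2(\la))$ sends each set of one configuration onto the corresponding set of the other, possibly interchanging left and right throughout. They are \emph{smoothly equivalent} if a diffeomorphism does so.

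\begin{main}\label{A}
For every $k$ there is a finite list of polynomial families
\[z=u_0(x,y)+\la_1u_1(x,y)+\dots+\la_ku_k(x,y)\]
such that the germ of a generic $k$-parameter family of surfaces, at any of its points, is equivalent to the germ at the origin of one of them. The same holds for BIDE.

For surfaces and $k\ge2$, no finite or countable list has this property for smooth equivalence.
\end{main}

\subsection{The List for Two Parameters}

List 1 of \cite{UV} consists of $14$ transitions. We abbreviate them as follows: swallowtail (sw), lips, bec-\`a-bec (bec), creation of two hyperbonodes (hh) or of two ellipnodes (ee), flec-hyperbonode (fh), flec-godron (fg), bigodron ($A_4$), four transitions $A_3$, and $D_4^\pm$.

\begin{main}\label{B}
At any of its points, a generic $2$-parameter family of surfaces is equivalent to a constant family, to a transition of List 1 with an idle second parameter, or to exactly one of the $19$ transitions of Table \ref{list}. None of these $19$ is of the first two kinds, and each of them occurs in a non-empty open set of families.
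\end{main}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|}\hline
no. & class & model (parameters $a,b$) & arcs of the bifurcation diagram\\ \hline\hline
1 & $\mathbf F_1$ & $\beta=y+x^4+ax^2+bx$ & 2\,sw\\
2 & $\mathbf F_2$ & $\beta=x^2+y^3+ay+b$ & lips, bec\\
3 & $\mathbf F_3$ & $\beta=xy+x^3+ax^2+b$ & 2\,sw, 2\,bec\\ \hline
4 & $\mathbf N_{3,0,0}$ & Theorem \ref{series} & 2\,hh\\
5 & $\mathbf N_{2,1,0}$ & Theorem \ref{series} & 2\,hh, 2\,fh\\
6 & $\mathbf N_{1,2,0}$ & Theorem \ref{series} & 2\,sw, 2\,fh\\
7 & $\mathbf N_{1,1,1}$ & Theorem \ref{series} & 4\,fh\\ \hline
8 & $\mathbf X$, $\sigma>0$ & $\beta=y^2+\sigma x^2-a$, & 2\,lips, 2\,hh, 2\,fh\\
9 & $\mathbf X$, $-1<\sigma<0$ & $F_r=\{y=x+b\}$, & 2\,bec, 2\,hh, 2\,fh\\
10 & $\mathbf X$, $\sigma<-1$ & with $\sigma=1,\ -\frac12,\ -2$ & 2\,bec, 2\,hh, 2\,fh\\ \hline
11 & $\mathbf E_3$ & Theorem \ref{series} & 2\,ee\\
12 & $\mathbf G_{3,0}$ & Theorem \ref{series} & $2A_4$\\
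13 & $\mathbf G_{1,2}$ & Theorem \ref{series} & 2\,sw, 2\,fg\\
14, 15 & $\mathbf P_3$ & Theorem \ref{series} (two signs of $x^2$) & $2A_3$, hh, ee\\ \hline
16 & $\mathbf C$ & $z=-y^2+x^3y+x^5+ax^4+bx^2$ & lips, bec, $2A_3$, $2A_4$, 2\,fg, 2\,fh\\
17 & $\mathbf U^+$ & $z=x^2y+y^3+y^4+x^5+ax^2+bx^4$ & $2D_4^+$, 2\,fg\\
18 & $\mathbf U^-$ & $z=x^2y-y^3+y^4+x^5+ax^2+bx^4$ & $2D_4^-$, 2\,fg, 4\,fh\\
19 & $D_5$ & $z=xy^2+x^4+x^3y+y^4+ax^3+bx^2$ & $D_4^+$, $D_4^-$, $2A_3$, $2A_4$, 3\,hh, ee\\ \hline
\end{tabular}
\caption{\small The new transitions. Where $\beta$ is given, $F_\ell=\{\beta=0\}$ and the biflecnodes are $\{\beta=\beta_x=0\}$. Each arc issues from the origin of the parameter plane and carries a transition of List 1.}
\label{list}
\end{table}

Theorem \ref{series} gives explicit models for four infinite series of transitions, for any $k$. We do not write out the whole list for $k\ge3$. Every deformation of a plane curve singularity is a family of parabolic curves (\S\,\ref{parabolic}), so the lists for all $k$ contain the topological classification of the versal deformations of such singularities.

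{\footnotesize
\subsection{\small Earlier work}
The one-parameter transitions of $P$ are described in \cite{BGT}, and those of the whole configuration in \cite{UV}. That paper also finds the singularities of $F$ at the first degenerate singular points of $P$, and points out the flat umbilics that we call $\mathbf U^\pm$. For the description of nodes by the cubic form see \cite{KU}.

For two parameters, the jets of surfaces were classified according to their central projections in \cite{SKDO}. The closest work to Theorem \ref{B} is that of Deolindo-Silva, Kabata and Ohmoto \cite{DKO}. Using Tari's classification \cite{Tari} among others, they determine the asymptotic curves and the bifurcations of $P$ at parabolic and flat points. They compute the bifurcations of $F$ in typical examples. Our classes $\mathbf P_3$, $\mathbf C$, $\mathbf G_{3,0}$ and $D_5$ correspond to their $\Pi^p_{v,2}$, $\Pi^p_{v,3}$, $\Pi^p_{c,3}$ and $\Pi^f_2$, and model 19 is one of their families. Theorem \ref{B} treats all generic families at all points, together with the nodes and biflecnodes. Models 1--3 are normal forms of Golubitsky and Schaeffer \cite{GS}.

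The proof of Theorem \ref{A} adapts the methods of Tougeron \cite{Tou} and of Thom and Mather \cite{GWPL}. Their theorems do not apply directly, because the equations of $P$ and $F$ are differential polynomials in one function, and so are not generic functions. Related problems on inflections of plane curves have been treated case by case, for at most two parameters; see for instance \cite{FS}.\par}

\medskip\noindent
{\bf Organisation}. \textbf{Part I}: In \S\,\ref{reduction} we reduce any family of finite multiplicity to a family of polynomials, and in \S\,\ref{finiteness} we prove that the lists are finite.
\textbf{Part II}: In \S\,\ref{classes} we define the classes of points and state Theorem \ref{series}. Preparatory results are in \S\,\ref{prep}. In \S\,\ref{proofs} we prove Theorems \ref{series} and \ref{B}, and the last assertion of Theorem \ref{A}. The two parts are independent.

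\part{Any Number of Parameters}

\section{Reduction to Families of Polynomials}\label{reduction}

We write the proofs for surfaces. They apply to BIDE if $f$ denotes the triple of coefficients of $Q_2$. In both cases the coefficients of $Q_2,Q_3,Q_4$ are independent linear functions of the $4$-jet of $f$.

Let $R_j$ be the resultant of $Q_2$ and $Q_j$, and put
\[\Phi=H\,R_3\,R_4 .\]
This is a polynomial in the $4$-jet of $f$. It is square-free, because its three factors are irreducible and distinct. For a family $f(x,y,\la)$ it becomes a function of $(x,y,\la)$. A zero of $\Phi$ is \emph{singular} if $\Phi_x=\Phi_y=0$, and \emph{regular} otherwise.

\begin{lemma}\label{types}
All special points are singular zeros of $\Phi$. In $(x,y,\la)$-space, the type is locally constant on $\{\Phi\neq0\}$ and on the set of regular zeros.
\end{lemma}

\begin{proof}
At a godron or flat umbilic $H=R_3=0$. Off $P$, the roots $v_1,v_2$ of $Q_2$ are smooth, and up to a unit
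\[\Phi=Q_3(v_1)Q_3(v_2)Q_4(v_1)Q_4(v_2).\]
Two of these factors vanish at a node or biflecnode. At a regular zero only one factor vanishes (this is $H$ on $P$), and it is the same factor at the neighbouring zeros.
\end{proof}

Away from the singular zeros the configuration therefore consists of at most one smooth curve. There every family is equivalent to one of four constant families. From now on the origin is a singular zero.

Let $J$ be the ideal $(\Phi,\Phi_x,\Phi_y)$ in the ring $\mathcal E$ of smooth germs in $(x,y,\la)$. Put $\mathfrak m=(x,y)$, $\mathfrak n=(\la_1,\dots,\la_k)$ and $f_0=f|_{\la=0}$. The \emph{multiplicity} of $f_0$ is $\dim\mathcal E/(J+\mathfrak n)$.

\begin{lemma}\label{codim}
For each $k$ there is $\tau$ such that the germs of multiplicity greater than $\tau$ are those whose jets lie in an algebraic set of codimension greater than $k+2$.
\end{lemma}

\begin{proof}
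We work over $\mathbb C$ and without parameters. By Nakayama's lemma the multiplicity exceeds $\tau$ iff $J+\mathfrak m^{\tau+1}$ has colength greater than $\tau$. This defines an algebraic set of jets $\Sigma_\tau$, which decreases with $\tau$. It suffices to show that every jet extends to a germ of finite multiplicity. Indeed, then no irreducible component of $\Sigma_\tau$ lies in all the later sets, and so the codimension tends to infinity.

The equations $\Phi=\Phi_x=\Phi_y=0$ define a set of codimension at least $2$ in the space of $5$-jets. To see this, let $\phi$ be an irreducible factor of $\Phi$, of order exactly $s$. Its total derivative $\phi_x$ is affine in the variables of order $s+1$. The coefficients are the partial derivatives of $\phi$ in the variables of order $s$, and $\phi$ does not divide all of them. Thus $\phi$ does not divide $\phi_x$. As $\Phi$ is square-free, $\phi$ does not divide $\Phi_x$.

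Let $f$ be a polynomial of degree at most $r$, and let $e$ range over the polynomials whose terms have degrees $r+1,\dots,r+6$. At any $q\ne0$ the $5$-jet of $e$ is arbitrary. Counting dimensions, we see that for generic $e$ the function $\Phi$ of $f+e$ has finitely many singular zeros in $\mathbb C^2$. Its multiplicity at $0$ is then finite.
\end{proof}

\begin{lemma}\label{det}
If $e\in J^7$, then $f+e$ is smoothly equivalent to $f$ and has the same ideal $J$.
\end{lemma}

\begin{proof}
Let $\Phi^t$ correspond to $f+te$, $0\le t\le1$. The derivatives of $e$ of order at most $4$ lie in $J^3$. Hence $\Phi^t-\Phi^0$ and $\D_t\Phi^t$ lie in $J^3$, and the first derivatives of $\Phi^t-\Phi^0$ lie in $J^2$. By Nakayama's lemma $\Phi^t,\Phi^t_x,\Phi^t_y$ generate $J$. So
\[\D_t\Phi^t+\xi_1\Phi^t_x+\xi_2\Phi^t_y=\xi_0\Phi^t\qquad\text{with }\xi_i\in J^2 .\]
The flow of $\D_t+\xi_1\D_x+\xi_2\D_y$ preserves $\la$ and the zeros of $\Phi^t$. It fixes the singular zeros, where the $4$-jet of $f+te$ does not depend on $t$. By Lemma \ref{types} it preserves the types of the other points too.
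\end{proof}

Fix $\tau\ge1$. Let $\V$ be the space of polynomials of degree less than $18\tau$ in each of $x$ and $y$. Let $\W$ be the space of polynomials of total degree less than $16\tau$, and let $j$ denote Taylor truncation to $\W$.

\begin{lemma}\label{poly}
Suppose that $f_0$ has multiplicity at most $\tau$. Let $u\in\V$ be any polynomial with $ju=jf_0$. Then $f$ is smoothly equivalent to a smooth family $c\colon(\R^k,0)\to\V$ such that
\[c(0)=u,\qquad j\,\D_{\la_i}c(0)=j\,\D_{\la_i}f|_{\la=0}\quad(i=1,\dots,k).\]
\end{lemma}

\begin{proof}
By Malgrange's preparation theorem, a basis of $\mathcal E/(J+\mathfrak n)$ generates $\mathcal E/J$ over the germs in $\la$. Apply the Cayley--Hamilton theorem to multiplication by $x$ and by $y$, which are nilpotent modulo $\mathfrak n$. We get monic polynomials $\mu(x,\la)$ and $\nu(y,\la)$ of degree $\tau$ in $J$, with $\mu\equiv x^\tau$ and $\nu\equiv y^\tau$ modulo $\mathfrak n$. Then
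\[x^{8\tau}=\bigl(\mu+(x^\tau-\mu)\bigr)^8\in J^7+\mathfrak n^2,\]
and similarly for $y$. Hence $\mathfrak m^{16\tau}\subset J^7+\mathfrak n^2$.

Choose $e\in J^7$ with $e\equiv u-f_0$ modulo $\mathfrak n^2$. The family $f+e$ equals $u$ at $\la=0$, and its first $\la$-derivatives there are those of $f$. The division theorem gives
\[f+e=c(\la)+e_1\mu^{18}+e_2\nu^{18},\qquad c(\la)\in\V .\]
As $c-f\in J^7$, Lemma \ref{det} applies. Setting $\la=0$ and comparing Taylor coefficients gives $c(0)=u$. The first $\la$-derivatives of the last two terms, at $\la=0$, lie in $\mathfrak m^{17\tau}$.
\end{proof}

\section{Finiteness of the Lists}\label{finiteness}

We use two results from \cite[Chapters I and II]{GWPL}. \emph{Whitney's theorem}: the points of a semialgebraic manifold over which another semialgebraic manifold is not Whitney regular form a semialgebraic set of smaller dimension. \emph{Thom's second isotopy lemma}: let a proper Thom map be followed by a proper map to an interval which is a submersion on each stratum; then the first map is locally trivial over the interval, by homeomorphisms that preserve the strata.

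\begin{lemma}\label{strat}
There is a finite semialgebraic stratification of $\V$, invariant under the translations of the $(x,y)$-plane, with the following property. Consider the families $c\colon(\R^k,0)\to\V$ transverse to the stratum of $c(0)$, where $c(0)$ has multiplicity between $1$ and $\tau$ at the origin. Their germs at the origin form finitely many equivalence classes, and each is equivalent to the germ of $c(0)+dc(0)\la$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset\R^2\times\V$ be the open set of pairs $(q,u)$ such that $u$ has multiplicity at most $\tau$ at $q$. Split it into the set $\Omega$ where $\Phi\neq0$, the set $\Gamma$ of regular zeros and the closed set $Z$ of singular zeros. The projection to $\V$ is a submersion on $\Omega$ and on $\Gamma$, and has finite fibres on $Z$. Write $\Omega_Y,\Gamma_Y,Z_Y$ for the parts lying over $Y\subset\V$.

We construct the strata by decreasing dimension. Suppose that it remains to stratify a closed semialgebraic set $\V_d$ of dimension at most $d$. Remove from it a closed subset of dimension less than $d$, so that the rest $Y$ has these properties:
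\begin{itemize}
\item $Y$ is a $d$-manifold, and the earlier strata of $\V$ are Whitney regular over it;
\item $Z_Y$ is a manifold, $Z_Y\to Y$ is a local diffeomorphism, and the type is locally constant on $Z_Y$;
\item $\Omega_Y$, $\Gamma_Y$ and the earlier strata of $\mathcal U$ are Whitney regular over $Z_Y$.
\end{itemize}
This is possible because $\dim Z_{\V_d}\le d$. Each requirement therefore fails on a semialgebraic set of dimension less than $d$, and we remove the closure of its image in $\V$. All these sets are invariant under translations. The new strata are the connected components of $Y$, and of $\Omega_Y,\Gamma_Y,Z_Y$.

Near a point outside $Z$ the projection is a product, so Whitney's and Thom's conditions hold there. Over a stratum in $Z$ Thom's condition is empty, since the projection has zero kernel on that stratum. Thus the projection is a Thom map. By Lemma \ref{types} the type is constant on its strata.

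Let $c_t$ be a smooth path of families as in the statement, with $(0,c_t(0))$ in a fixed stratum of $Z$. Pull back both stratifications by the transverse map $(\la,t)\mapsto c_t(\la)$. Refine them by the line $\{\la=0\}$ and its preimage. We get a Thom map $(q,\la,t)\mapsto(\la,t)$, and $t$ is a submersion on every stratum.

For $t$ near a given $t_0$, we make the maps proper in the usual way. We restrict $q$ to a small closed disc whose boundary is transverse to $\{\Phi=0\}$ and avoids $Z$. We restrict $\la$ to a much smaller closed ball whose boundary is transverse to the strata. By the isotopy lemma, the class of the germ of $c_t$ is locally constant in $t$.

By translation invariance, each stratum of $Z$ meets $\{q=0\}$ in a connected manifold. So two transverse families belonging to the same stratum are joined by such a path, after reversing one parameter if necessary. A family is joined to its affine part by linear interpolation. There are finitely many strata.
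\end{proof}

\begin{proof}[\bf Proof of the finiteness in Theorem \ref{A}]
Take $\tau$ from Lemma \ref{codim}. Let $T\subset\W$ be a semialgebraic manifold. Call $u\in j^{-1}(T)\subset\V$ \emph{good} if a neighbourhood of $u$ in $j^{-1}(T)$ lies in one stratum of $\V$. The other points form a semialgebraic subset of smaller dimension. Hence the good points are dense in every fibre of $j$, except over a subset of $T$ of smaller dimension. By induction, $\W$ is a finite union of manifolds $T$ for which the good points are dense in every fibre.

Finitely many choices of affine coordinates suffice to present all germs of surfaces as graphs. By Thom's transversality theorem, in each of these coordinate systems a generic family has multiplicity at most $\tau$ everywhere, and its jet extension is transverse to all the $T$. Move any singular zero of $\Phi$ to the origin, and let $jf_0\in T$. Transversality says that the tangent space of $T$ and the vectors
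\[j\,\D_xf_0,\qquad j\,\D_yf_0,\qquad j\,\D_{\la_i}f|_{\la=0}\]
span $\W$. This remains true with $u$ in place of $f_0$, for a non-empty open set of $u\in j^{-1}(jf_0)$. Choose a good $u$ in this set, and let $c$ be given by Lemma \ref{poly}.

The tangent space of the stratum of $u$ contains that of $j^{-1}(T)$, because $u$ is good. It contains $\D_xu$ and $\D_yu$, by translation invariance. So $c$ is transverse to this stratum, and Lemma \ref{strat} applies.
\end{proof}

\part{Explicit Transitions of Surfaces}

\section{Classes of Points and their Models}\label{classes}

A class given by $d+2$ independent equations on the jet has \emph{codimension} $d$. A family is \emph{transverse} at a point of the class if these equations are independent as functions of $(q,\la)$.

\subsection{Non-Parabolic Points}\label{nonpar}

At a hyperbolic point let $v_\ell,v_r$ be the asymptotic fields, and put $\beta=Q_3(v_\ell)$ and $\gamma=Q_3(v_r)$. Then $F_\ell=\{\beta=0\}$ and $F_r=\{\gamma=0\}$. Differentiating $Q_2(v_\ell)=0$ along $v_\ell$ shows that, on $F_\ell$, the derivative of $v_\ell$ along itself is parallel to $v_\ell$. Hence $v_\ell\beta=Q_4(v_\ell)$ on $F_\ell$. The left biflecnodes are thus given by $\beta=v_\ell\beta=0$, as in \cite{UV}. Left and right may be interchanged in what follows.

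\term{One Branch} Let $\beta=0\ne\gamma$, and take coordinates with $v_\ell\parallel\D_x$. We classify $\beta$ up to units and diffeomorphisms that preserve the foliation $y=\mathrm{const}$. We use the following result \cite[Chapters III and IV]{GS}. Outside a set of jets of $\beta$ of codimension $5$, the germ is equivalent to $x$, to $y+x^2$, or to the member $a=b=0$ of one of the families
\begin{equation}\label{GS}
y+x^3+ax,\qquad y^2\pm x^2-a,\qquad \mathbf F_1,\quad\mathbf F_2,\quad\mathbf F_3 .
\end{equation}
The first two germs have only trivial deformations. Every deformation of the others is induced from \eqref{GS}, and it is induced by a submersion if its jet extension is transverse to the orbit.

\term{Class $\mathbf N_{m,i,j}$} Here $\beta=\gamma=0$, $d\beta\ne0$ and $d\gamma\neq0$. The functions $\gamma|_{F_\ell}$, $Q_4(v_\ell)|_{F_\ell}$ and $Q_4(v_r)|_{F_r}$ vanish to orders $m\ge1$, $i$ and $j$. If $m\ge2$ then $ij=0$, since the common tangent cannot be both $v_\ell$ and $v_r$.

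\term{Class $\mathbf X$} Here $\beta=\gamma=0$ and $\beta$ has a Morse critical point. We require that $v_\ell^2\beta$, $v_\ell\gamma$, $v_r\gamma$, $d^2\beta(w,w)$ and $d^2\beta(w,v_\ell)$ do not vanish, where $w$ is tangent to $F_r$.

\term{Class $\mathbf E_m$} At an elliptic point $\beta=\beta_1+\sqrt{-1}\,\beta_2$ is complex, and its zeros are the ellipnodes. If $d\beta\neq0$ we may assume $d\beta_1\ne0$. The class is $\mathbf E_m$ if $\beta_2$ vanishes to order $m$ on $\{\beta_1=0\}$.

\subsection{Parabolic Points}\label{parabolic}

If $Q_2\ne0$ we may assume $f_{yy}<0$. Make the partial Legendre transformation $\eta=f_y$, $g(x,\eta)=f-y\eta$. It is invertible on jets, and $y=-g_\eta$. Put
\[A=g_{xx},\qquad B=g_{\eta\eta}>0,\qquad p=d\eta/dx .\]
Consider a straight line of the $(x,y)$-plane, parametrised by $x$. Along it $y'=-g_{x\eta}-Bp$ and $f'=g_x+\eta y'$, so $f''=A-Bp^2$. The equation $y''=0$ reads $p'=-K/B$, where $K=A_\eta+2B_xp+B_\eta p^2$.

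\emph{Whenever we use $g$, we write $y$ for $\eta$.} For directions with $dx=1$ we have shown that $Q_{n+1}=LQ_n$, where $L=\D_x+p\,\D_y-(K/B)\D_p$. Therefore
\begin{equation}\label{Q}
\begin{gathered}
Q_2=A-Bp^2,\qquad Q_3=A_x+3A_yp+3B_xp^2+B_yp^3,\\
Q_4=A_{xx}+4A_{xy}p+6A_{yy}p^2+4B_{xy}p^3+B_{yy}p^4-3K^2/B .
\end{gathered}
\end{equation}
Put $h=A/B$, $U=Bh_x+4B_xh$ and $V=3Bh_y+4B_yh$. The hyperbolic domain is $h>0$. The curve $F$ is the projection of
\begin{equation}\label{Fhat}
\hF=\{Q_2=Q_3=0\}=\{p^2=h,\ \ U+pV=0\},
\end{equation}
and the sign of $p$ distinguishes left from right. The godrons are $\{h=U=0\}$ and the nodes are $\{U=V=0,\ h\ne0\}$. Observe that $P=\{A=0\}$, and that the function $A$ is arbitrary.

\term{Class $\mathbf G_{m,i}$} Here $A=A_x=0\neq A_y$. Then $\hF$ is smooth and $x$ is a coordinate on it. The functions $p$ and $Q_4$ vanish on it to orders $m\geq 1$ and $i$. If $m\ge2$ then $A_{xx}=0$, and so $i=0$ by \eqref{Q}.

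\term{Class $\mathbf P_m$} Here $A=dA=0\ne A_{xx}$, and $h$ vanishes to order $m\ge2$ on the smooth curve $\{U=0\}$.

\term{Class $\mathbf C$} Here $A=dA=A_{xx}=0$ and $A_{xy}A_{xxx}\ne0$.

\subsection{Flat Umbilics}

Suppose that $Q_2=0$ and that $Q_3$ has distinct roots, one real (sign $+$) or three real (sign $-$). Extend them to smooth fields of roots of $Q_3$. The class is $D_4^\pm$ if $Q_4$ vanishes on no real root. It is $\mathbf U^\pm$ if $Q_4$ vanishes on exactly one real root $v_1$, and the derivative of $Q_4(v_1)$ along $v_1$ is not zero.

The class is $D_5$ if, in suitable linear coordinates, the $3$-jet of $f$ is $xy^2/2$ and $f_{xxxx}f_{xxxy}f_{yyyy}\neq0$.

\subsection{Four Infinite Series}

Let $\varphi,\psi,\chi$ be monic polynomials in one variable of degrees $m,i,j$, where $\varphi$ has no term of degree $m-1$. Their remaining coefficients are the parameters.

\begin{theorem}\label{series}
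For any $k$, a family which is transverse at a point of one of the following classes is equivalent to the model below, with idle parameters added. In the first three cases the equivalence is smooth.

\smallskip\noindent
$\mathbf N_{m,i,j}$: $F_\ell=\{y=0\}$ with biflecnodes $\psi(x)=0$, and $F_r=\{y=\varphi(x)\}$ with biflecnodes $\chi(x)=0$.

\smallskip\noindent
$\mathbf E_m$: the ellipnodes are $\{y=\varphi(x)=0\}$.

\smallskip\noindent
$\mathbf G_{m,i}$: the hyperbolic domain is $y>0$, and $F=\{y=\varphi(x)^2\}$ with biflecnodes $\psi(x)=0$. The sign of $\varphi$ distinguishes left from right.

\smallskip\noindent
$\mathbf P_m$: the hyperbolic domain is $\pm\varphi(y)\pm x^2>0$, with independent signs, and $F$ is the projection of $\{p^2=\pm\varphi(y)\pm x^2,\ x=p\,\varphi'(y)\}$. The sign of $p$ distinguishes left from right. The nodes are the non-parabolic points with $x=\varphi'(y)=0$. There are no biflecnodes.
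\end{theorem}

\begin{note}\label{stable}
The classes of codimension $1$ give List 1. The first three families in \eqref{GS} are sw, lips and bec. The classes $\mathbf N_{2,0,0}$, $\mathbf N_{1,1,0}$, $\mathbf E_2$, $\mathbf G_{2,0}$, $\mathbf G_{1,1}$ are hh, fh, ee, $A_4$, fg. The four forms of $\mathbf P_2$ are the transitions $A_3$. The remaining two are $D_4^\pm$.

Call a point of a family \emph{stable} if the germ there is smoothly equivalent to a constant family of a generic surface. By \eqref{GS} and Theorem \ref{series}, a point is stable unless it is one of the following: a flat umbilic; a singular point of $P$, $F_\ell$ or $F_r$; a multiple godron, node or biflecnode; a biflecnode which is also a godron or a hyperbonode.
\end{note}

\section{Preparatory Results}\label{prep}

\begin{lemma}\label{indep}
Each class of \S\,\ref{classes} is locally given by independent equations, and its codimension is the number of parameters of its model. Apart from ordinary elliptic, hyperbolic and parabolic points, a generic $2$-parameter family meets only the classes of codimension at most $2$, and it is transverse to them.
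\end{lemma}

\begin{proof}
Write $\theta_\phi$ for the Hamiltonian field of a function $\phi(x,y)$.

\emph{Non-parabolic points.} Let the axes be asymptotic at the origin. Add to $f$ a form $e$ of degree $s+3$. Modulo $\mathfrak m^{s+1}$, this changes $\beta,\gamma$ by $\D_x^3e,\D_y^3e$, and leaves $v_\ell,v_r$ unchanged. So any jet of $\beta$, in coordinates that straighten $v_\ell$, depends submersively on the jet of $f$. The same holds for the pair of $2$-jets of $\beta$ and $\gamma$, since $e\mapsto(\D_x^3e,\D_y^3e)$ is onto for $s\le2$. This settles the case of one branch. It also shows that $\beta=d\beta=\gamma=0$ are four independent equations, and that the failure of an inequality in $\mathbf X$ is a fifth condition.

The equations of $\mathbf N_{m,i,j}$ are $\beta$, $\gamma$ and
\[\theta_\beta^s\gamma\ \ (1\le s<m),\qquad \theta_\beta^{s-1}Q_4(v_\ell)\ \ (1\le s\le i),\qquad \theta_\gamma^{s-1}Q_4(v_r)\ \ (1\le s\le j).\]
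The form $e$ does not affect the equations of index less than $s$. To first order it changes those of index $s$ by non-zero multiples of
\[\D_w^s(\D_y^3-\kappa\,\D_x^3)e,\qquad \D_x^{s+3}e,\qquad \D_y^{s+3}e .\]
Here $w=\theta_\beta(0)$, and $d\gamma=\kappa\,d\beta$ with $\kappa\ne0$ when $m\ge2$. At most two of these three operators occur, and any two are linearly independent. So the Jacobian matrix is block triangular of full rank. For $\mathbf E_m$ the same argument applies to $\beta_1,\beta_2$, with the real and imaginary parts of $\D_v^3$ in place of $\D_x^3,\D_y^3$, where $v$ is a complex asymptotic vector. At an elliptic point, $\beta=d\beta=0$ is six conditions.

\emph{Parabolic points.} The equations of $\mathbf G_{m,i}$ are $Q_2$, $Q_3$, $\theta^sp$ ($1\le s<m$) and $\theta^sQ_4$ ($0\le s<i$), taken at $p=0$, where $\theta=\nabla Q_2\times\nabla Q_3$. For $n\ge4$, adding $\e x^n$ to $g$ changes $p|_{\hF}$ and $Q_4|_{\hF}$ by non-zero multiples of $\e x^{n-3}$ and $\e x^{n-4}$, up to higher powers of $x$. So the equations can be solved successively for the coefficients of $x^2,x^3,x^4,\dots$ in $g$.

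The equations of $\mathbf P_m$ are $h$, $U$ and $\theta_U^sh$ ($1\le s<m$). They are solved successively for the coefficients of $x^2,x^3,x^2y,\dots,x^2y^{m-1}$. Since $A$ is arbitrary, $A=dA=A_{xx}=0$ are four independent equations, and $A_{xy}A_{xxx}=0$ is a fifth condition.

\emph{Flat umbilics.} The equation $Q_2=0$ is three conditions. A multiple root of $Q_3$, or $Q_4(v_1)=0$, is a fourth. A triple root, or the failure of an inequality in $\mathbf U^\pm$ or $D_5$, is a fifth.

These cases are exhaustive. In the four series, a jet with larger or infinite orders of vanishing satisfies five independent equations. Thom's transversality theorem completes the proof.
\end{proof}

The next lemma uses only the sets of the configuration. It applies to any family of labelled plane curves and points, whether or not it comes from surfaces.

\begin{lemma}\label{iso}
Consider a family of configurations with parameters $(\la,t)\in\R^k\times[0,1]$, defined near the segment $Z_0=\{q=0,\la=0\}$. Suppose that all points outside $Z=Z_0\cup Z_1\cup\dots\cup Z_n$ are stable, and that:

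\noindent
$(i)$ For $i\ge1$, $Z_i=\{(q_i(s,t),\la_i(s,t),t):s>0\}$. The maps $q_i,\la_i$ are smooth up to $s=0$ and vanish there, and the order of $\la_i$ in $s$ is finite and independent of $t$. The projections $Y_i$ of the $Z_i$ to $(\la,t)$-space are disjoint.

\noindent
$(ii)$ Each point of $Z_i$, $i\geq0$, is the centre of a punctured disc in its fibre, of locally uniform radius, which contains no special point and in which $P$ and $F$ are transverse to the concentric circles.

\noindent
Then the germs at the origin of the families $t=0$ and $t=1$ are equivalent.
\end{lemma}

\begin{proof}
Put $Y_0=\{\la=0\}$. By $(i)$, $\la_i$ is a power of $s$ times a non-vanishing vector. So $Y_i$ is a closed submanifold of $\{\la\ne0\}$, and its tangent field $\D_t+\D_t\la_i$ satisfies $|\D_t\la_i|\le c|\la_i|$ for a constant $c>0$. A partition of unity extends these fields to a field $\zeta$, smooth off $Y_0$, with $\zeta t=1$ and $|\zeta-\D_t|\le2c|\la|$. Its flow is continuous and preserves each $Y_i$.

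Extend the position of the point of $Z_i$ to a smooth function $q_i$ near $Y_i$, and put $\rho_i=|q-q_i|$. Let $K_i$ be the union of the punctured closed discs of $(ii)$. We choose their radii continuous, constant for $i=0$, and tending to $0$ with $s$ for $i\ge1$. The $K_i$ are then disjoint and closed in the complement of $Z$.

Near each point of this complement, the coordinate fields of $(\la,t)$-space have smooth lifts tangent to the configuration. Near a point of $K_i$ the lifts can be chosen to annihilate $\rho_i$. Indeed, $\rho_i$ is a coordinate on the fibre, and if a curve passes through the point, its equation is a second one. Gluing gives lifts which annihilate $\rho_i$ near $K_i$. They define a lift $\tilde\zeta$ of $\zeta$, which is continuous and has unique trajectories.

Take a trajectory of $\zeta$ in $Y_i$ and a small $\e>0$. Over all trajectories close enough to it, $\tilde\zeta$ preserves the circles $\rho_i=\e$. So the trajectories of $\tilde\zeta$ that start near the origin neither leave the domain nor reach $Z$. For the same reason the flow, and its inverse, extend continuously to each $Z_i$ by the flow of $\zeta$ on $Y_i$.
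\end{proof}

\section{Proofs of the Theorems on Explicit Transitions}\label{proofs}

\subsection{Proof of Theorem \ref{series}}\label{pfseries}

We first reduce an arbitrary family to the model, with coefficients that are smooth functions of $\la$.

For $\mathbf N_{m,i,j}$ take coordinates in which $F_\ell=\{y=0\}$ and $F_r=\{y=\phi(x,\la)\}$. By the preparation theorem, $\phi$ and the two equations of the biflecnodes are units times monic polynomials in $x$. Translate $x$, and divide $y$ by the first unit. For $\mathbf E_m$ take $y=\beta_1$, and prepare $\beta_2|_{y=0}$.

For $\mathbf G_{m,i}$ take $(x,h)$ as coordinates. On $\hF$ we have $p=e(x,\la)\varphi(x)$ with $e$ a unit, after a translation of $x$. Put $y=h/e^2$, and prepare $Q_4|_{\hF}$. There are no nodes because $V\neq0$.

For $\mathbf P_m$ there are no biflecnodes, because $Q_4=A_{xx}\neq0$ at the origin. Take $(U,y)$ as coordinates, and let $h_0,V_0$ be the restrictions of $h,V$ to $U=0$. The field $\D_U$ is proportional to $\D_x$, and $h_x$ lies in the ideal $(h,U)$. Taylor's formula therefore gives
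\[h=e_1h_0+e_2U^2,\qquad V=V_0+UV_1,\qquad h_0'=V_0/(3B)+c\,h_0 ,\]
where $e_1>0$ and $e_2$ are units, and the last equality is on $U=0$. Put $r=\exp(-\int c\,dy)$. Then $(rh_0)'$ is a unit times $V_0$. By the versality theorem for functions of one variable \cite{AGV}, a change of $y$ depending on $\la$ turns $rh_0$ into $\tilde\varphi=\pm\varphi$. Put $x=\pm U\sqrt{r|e_2|/e_1}$, and multiply $p$ by $\sqrt{r/e_1}$. For a suitable sign of $x$, equations \eqref{Fhat} become
\begin{equation}\label{Pm}
p^2=\tilde\varphi(y)\pm x^2,\qquad x=e(y,p,\la)\,p\,\varphi'(y),\qquad e>0 .
\end{equation}
The godrons are $\{x=\varphi=0\}$, and the nodes are $\{x=\varphi'=0,\ \varphi\ne0\}$.

It remains to make $e=1$. Fix $(y,\la)$. If $\tilde\varphi<0$, system \eqref{Pm} has no solution. If $\tilde\varphi=0$, its only solution is $x=p=0$. If $\tilde\varphi>0$, it has one solution with each sign of $p$. For these, $|x|\le\frac12\sqrt{\tilde\varphi}$ and $x$ has the sign of $p\varphi'$. Take the piecewise linear homeomorphism of the $x$-line which fixes $0$ and the set $x^2\ge\tilde\varphi$, and sends the two solutions to those for $e=1$. It is continuous in $(y,\la)$, because its displacement tends to $0$ with $\varphi\varphi'$. This is the required equivalence.

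In all four cases, the equations of the class generate the same ideal as $x$, $y$ and the free coefficients of the polynomials. So transversality means that these coefficients are independent functions of $\la$. \qed

\begin{note}\label{noteii}
Suppose that a half-branch has a smooth parametrisation whose order at the endpoint is constant as it varies. Then it is transverse to all small circles, locally uniformly. Consequently, hypothesis $(ii)$ of Lemma \ref{iso} holds along $Z_i$ if all points of $Z_i$ lie in one class of codimension $1$. Indeed, along $Z_i$ the parameter in \eqref{GS}, or the coefficient in the smooth reductions above (for $\mathbf P_2$, in \eqref{Pm}), vanishes. The fibre then consists of smoothly varying smooth branches, with no other special point. For $D_4^\pm$ the same follows from the conical model of \S\,\ref{umb}.
\end{note}

From now on $k=2$ and all families are transverse. In each remaining class we join any two families by a path and check the hypotheses of Lemma \ref{iso}. All the expansions below depend smoothly on the path parameter $t$.

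\subsection{The Class $\mathbf X$}\label{X}

By \eqref{GS}, and after rescaling $x$, we may assume
\[\beta=y^2+\sigma(\la)x^2-a,\qquad F_r=\{y=b+x+O(x^2)\},\qquad \sigma=\sigma(0)\ne0,-1 .\]
Transversality means that $(a,b)$ are coordinates. The left biflecnodes lie on $x=0$, and there are no right ones. For $\sigma$ in a given one of the three intervals, these data form a convex set.

The unstable points form three curves. The branch $F_\ell$ has a Morse point at $(0,0)$ when $a=0$. A biflecnode lies on $F_r$, at $(0,b)$, when $a=b^2$. The two branches are tangent when the Morse critical value of $\beta|_{F_r}$ vanishes, that is, when
\[a=\frac{\sigma}{1+\sigma}\,b^2+O(b^3),\qquad x=-\frac b{1+\sigma}+O(b^2).\]
For $b\neq0$ these points have the classes lips or bec, fh and hh. The coefficients $0$, $1$ and $\sigma/(1+\sigma)$ are distinct. At $\la=0$ the branches are smooth and pairwise transverse, and the origin is the only special point. Lemma \ref{iso} gives models 8--10.

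\subsection{The Classes $D_4^\pm$ and $\mathbf U^\pm$}\label{umb}

Normalise the fields of roots of $Q_3$ by $v_1+v_2+v_3=0$, with $v_3=\bar v_2$ if only $v_1$ is real. The numbers $\xi_j=Q_2(v_j)$ are linear coordinates on the real $3$-space of quadratic forms. Apart from the biflecnodes, the configuration is the preimage under $\xi$ of a fixed conical one:
\begin{itemize}
\item $P$ is the cone $\sum\xi_j^2=2\sum_{i<j}\xi_i\xi_j$, and $F$ is the union of the planes $\xi_j=0$ with $v_j$ real;
\item the nodes form the real lines $\xi_i=\xi_j=0$;
\item on $\xi_1=0$ the godrons form the line $\xi_2=\xi_3$, which separates left from right, and similarly on the other planes.
\end{itemize}

At the origin $Q_3$ is a multiple of $\prod_j\det(v_j,\cdot)$. So the derivative of $\xi_j$ along a vector $w$ is $c\det(v_j,w)$, with the same $c\ne0$ for all $j$. Thus $d\xi$ maps the tangent plane of the surface onto $\Pi=\{\sum\xi_j=0\}$. This plane is transverse to the cone, the planes and the lines above, away from the vertex. So are all nearby planes.

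Complete $\xi$ to coordinates $(\xi,\delta)$ on $S\times\Lambda$. For $\mathbf U^\pm$ take $\delta=Q_4(v_1)$, so that the biflecnodes form the plane $\mathcal B=\{\xi_1=\delta=0\}$. The total configuration is now fixed, and the family is described by its projection $\pi$ to the parameter plane. The kernel of $d\pi(0)$ is the graph of a linear form $\delta=l(\xi)$ on $\Pi$. For $\mathbf U^\pm$, $l$ does not vanish on the line $\Pi\cap\{\xi_1=0\}$. Any two submersions with these properties are joined by a path of such submersions, after reversing $\delta$ and one parameter if necessary.

The unstable points lie on the $\delta$-axis and, for $\mathbf U^\pm$, on the lines of godrons and hyperbonodes in $\mathcal B$. These are $\xi_2=\xi_3$ (fg) and, for $\mathbf U^-$, also $\xi_2=0$ and $\xi_3=0$ (fh). The map $d\pi(0)$ identifies $\mathcal B$ with the parameter plane. It sends the $\delta$-axis to the line $\xi_2+\xi_3=0$, because $\sum\xi_j$ vanishes on its kernel. So the images of these lines are smooth and pairwise transverse. Lemma \ref{iso} gives models 17 and 18.

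For $D_4^\pm$ only the $\delta$-axis occurs. The lemma reduces $\pi$ to $(\sum\xi_j,\delta)$, in which $\delta$ is idle.

\subsection{The Class $\mathbf C$}

Translate the Morse critical point of $A$ to the origin for all $\la$, and rescale $x$, $y$ and $g$. We obtain $B(0)=1$ and
\[A\equiv b+ax^2+xy+x^3\quad\text{modulo}\quad(y^2,x^2y,x^4)+(a,b)\cdot(xy,x^3).\]
By transversality $(a,b)$ are coordinates. The functions $g$ of this form make up a convex set.

The equations $Q_2=Q_3=0$ can be solved for $b$ and $y$. So $(x,p,a)$ are coordinates on the total space of $\hF$. Write $O_n$ for terms of order at least $n$ in them. From \eqref{Q},
\begin{equation}\label{Cexp}
\begin{gathered}
y=-2ax-3x^2-3xp-3B_x(0)p^2+O_3,\\
b=(1+O_1)p^2+ax^2+2x^3+3x^2p+O_4,\\
V=3x+O_2,\qquad Q_4=2a+6x+4p+O_2 .
\end{gathered}
\end{equation}
There are no multiple nodes, since $(U,V)$ is a local diffeomorphism on each fibre. At a biflecnode where $\hF$ is smooth, $\hF$ is tangent to $L$. As $LQ_4(0)=6$, such a biflecnode is simple. By Note \ref{stable} the unstable points form the five curves below. Each is parametrised by $a$. Put $s=-a/3$, and let $x_n,b_n$ be the values of $x,b$ on the $n$th curve. The classes named are those for $a\ne0$.

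\smallskip\noindent
(1) \emph{Singular points of $P$}: $x=y=0$ and $b_1=0$. The class is $\mathbf P_2$, that is, $A_3$.

\smallskip\noindent
(2) \emph{Biflecnodes at nodes}: $V=Q_4=0$. Then $p=-a/2+O(a^2)$ and $b_2=a^2/4+O(a^3)$. There is only one such point of $\hF$ for each $a$, so the other asymptotic direction is not biflecnodal. The class is fh.

\smallskip\noindent
(3) \emph{Multiple godrons}: $p=A_{xx}=0$. Then $x_3=s+O(s^2)$ and $b_3=-s^3+O(s^4)$. Since $A_yA_{xxx}\ne0$ there, the class is $A_4$.

\smallskip\noindent
(4) \emph{Biflecnodes at godrons}: $p=Q_4=0$. The class is fg. On curve (3) we have $Q_4=-3A_y^2/B=-3s^2+O(s^3)$, so $x_4-x_3=s^2/2+O(s^3)$. Moreover $x_3$ is a critical point of $b(x,0,a)$, with second derivative $6s+O(s^2)$. Hence
\[b_4-b_3=\tfrac34s^5+O(s^6).\]

\noindent
(5) \emph{Singular points of $F_\ell$ or $F_r$}. In the frame $(L,\D_y,\D_p)$, the dependence of $dQ_2$ and $dQ_3$ for $p\ne0$ reads
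\[Q_4=0,\qquad 3K\,\D_yQ_2+2Bp\,\D_yQ_3=0 .\]
This gives $x_5=s+O(s^2)$ and $p=-\frac32s^2+O(s^3)$. The point is critical for $b(x,p,a)$ at fixed $a$, with
\[b_{xx}=6s+O(s^2),\qquad b_{xp}=O(s),\qquad b_{pp}=2+O(s).\]
It is a Morse point, and the second derivative of $Q_3$ along the asymptotic curve is $LQ_4\ne0$. So the class is lips for $a<0$ and bec for $a>0$. Taylor's formula at this point gives
\[b_3-b_5=\tfrac94s^4+O(s^5).\]

The ten arcs are therefore disjoint. In order of increasing $b$ they are
\[a<0:\ \ \text{lips},\ A_4,\ \text{fg},\ A_3,\ \text{fh};\qquad\qquad a>0:\ \ A_3,\ \text{bec},\ \text{fg},\ A_4,\ \text{fh}.\]
At $\la=0$ the curve $P$ has two smooth branches. By \eqref{Cexp}, $\hF$ is an ordinary cusp, on which $x,p,V,Q_4$ have orders $2,3,2,2$. So $(ii)$ holds along $Z_0$, and Lemma \ref{iso} gives model 16.

\subsection{The Class $D_5$}

We return to the Monge form, with $p=dy/dx$. There are no biflecnodes near the origin, because $Q_4$ does not vanish on the roots $\D_x,\D_y$ of $Q_3$. So we may omit the biflecnodes from the configuration along the whole path.

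By the implicit function theorem, a translation and a linear change depending on $\la$ make $f_{xy}$, $f_{yy}$, $f_{xxy}$ and $f_{yyy}$ vanish at the origin for all $\la$. After scalings and reflections,
\[f=\tfrac12xy^2+\tfrac b2x^2+\tfrac a6x^3+\tfrac1{12}x^4+\tfrac{\alpha(\la)}6x^3y+r,\qquad \alpha=\alpha(0)>0,\]
where $r\in(x^2y^2,xy^3,y^4)+\mathfrak m^5$. By transversality $(a,b)$ are coordinates. These functions form a convex set. Give $p,x,a,y,b$ the weights $1,2,2,3,4$, and write $[n]$ for terms of weight at least $n$. Then
\begin{align*}
Q_2&=b+ax+x^2+2yp+xp^2+\alpha(xy+x^2p)+[6],\\
Q_3&=a+2x+3p^2+\alpha(y+3xp)+[4].
\end{align*}

The simple root of $Q_3$ is $v_1=(\kappa,1)$ with $\kappa\in\mathfrak m$. We have $Q_2(v_1)\equiv x$ modulo $\mathfrak m^2$, so $v_1$ gives a smooth branch $F_1$ of $F$, of the form $x=O(y^2)$. On it $Q_2(v_1,\D_x)$ is a unit times $y$. Thus $F_1$ meets $P$ only at $x=y=0$, and for $b\ne0$ this point is a simple godron.

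The other two roots are those of a Weierstrass polynomial $W=p^2+w_1p+w_0$. They give the curve $\hF=\{Q_2=Q_3=0\}$ near $p=0$. We go through the unstable points of Note \ref{stable}.

\smallskip\noindent
(1) \emph{Flat umbilics}: $x=y=b=0$. The class is $D_4^+$ for $a>0$ and $D_4^-$ for $a<0$.

\smallskip\noindent
(2) \emph{Singular points of $\hF$.} At $\la=0$ the quadratic part of $Q_2(x,y,p)$ is $x^2+\alpha xy+cy^2+2yp$, for some $c$. It is non-degenerate, and so is its restriction to the plane $2x+\alpha y=0$. Hence, for each $\la$, both $Q_2$ and its restriction to $\{Q_3=0\}$ have a unique critical point. These points coincide, because $Q_3=(\D_x+p\,\D_y)Q_2$. So every singular point of $\hF$ is a Morse point of the surface $Q_2=0$. It occurs for
\[x=-a/2+O(a^2),\qquad b=a^2/4+O(a^3).\]
For $a\ne0$ it is a Morse point of $P$ with $Q_4\neq0$, of class $A_3$. In particular $F_\ell$ and $F_r$ are smooth at all hyperbolic points.

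\smallskip\noindent
(3) \emph{Godrons on $\hF$.} Solve $Q_2=\D_pQ_2=Q_3=0$ for $(b,y,x)$. With $x_0=-(a+3p^2)/2$, we get $y=-x_0p+[4]$, $x=x_0-\alpha x_0p+[4]$ and
\[b=\tfrac4{15}a^2-\tfrac1{60}(a+15p^2)^2+\alpha x_0p\,(x_0-4p^2)+[6].\]
The multiple solutions are given by $\D_pb=0$. The quadratic part of $\D_pb$ is $-ap+\alpha a^2/4$, so there are two smooth branches. One of them is curve (2). On the other,
\[a=-15p^2+O(p^3),\qquad b-\tfrac4{15}a^2=12\alpha p^5+O(p^6),\qquad \D_p^2b=-30p^2+O(p^3).\]
This gives two arcs of class $A_4$. They are disjoint because $\alpha\ne0$.

\smallskip\noindent
(4) \emph{Nodes whose asymptotic directions are the roots of $W$.} The equations are $2f_{xy}=f_{yy}w_1$ and $f_{xx}=f_{yy}w_0$. The linear part of $3w_0$ is $a+2x+\alpha y$. Solving for $(y,b)$, we find
\[y=O(|x,a|^2),\qquad b=-\tfrac13(x^2+2ax)+O(|x,a|^3).\]
The multiple nodes are double, and occur for $x=-a+O(a^2)$, $b=a^2/3+O(a^3)$. There the discriminant of $W$ is $4a/3+O(a^2)$. So the class is hh for $a>0$ and ee for $a<0$.

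\smallskip\noindent
(5) \emph{Nodes on $F_1$.} The equations are $Q_2(v_1)=Q_2(p)=Q_3(p)=0$. They give $x=O(y^2)$, $a+3p^2=-\alpha y\,(1+O(|y,p|))$ and $b=-2yp+O(y^2)$. Since $\alpha\ne0$ we can eliminate $y$, and we get $b=\frac2\alpha(ap+3p^3)+[4]$. The multiple nodes occur for
\[a=-9p^2+O(p^3),\qquad b=-\tfrac{12}\alpha p^3+O(p^4),\qquad \D_p^2b=\tfrac{36}\alpha p+O(p^2).\]
This gives two arcs of class hh.

\smallskip
The ten arcs are disjoint. In order of increasing $b$ they are
\[a<0:\ \ \text{hh},\ D_4^-,\ A_3,\ A_4,\ A_4,\ \text{ee},\ \text{hh};\qquad\qquad a>0:\ \ D_4^+,\ A_3,\ \text{hh}.\]
At $\la=0$ the curve $P$ is the cusp $y^2=x^3+[7]$. Besides $F_1$, there are the two branches of $\hF$. One is parametrised by $y$. On the other, $x=-\frac32p^2+O(p^3)$ and $y=O(p^3)$. For $a=0$ the functions $b$ of (3), (4) and (5) have orders $4$, $2$ and $3$, so the origin is the only special point. Lemma \ref{iso} gives model 19.

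\subsection{End of the Proofs of Theorems \ref{B} and \ref{A}}

By Lemma \ref{indep}, \eqref{GS} and the preceding subsections, every germ of a generic $2$-parameter family is equivalent to one of those in Theorem \ref{B}. Each class of Table \ref{list} is non-empty, by the proof of Lemma \ref{indep}, and a transverse intersection with it persists under perturbation.

An equivalence sends the arcs of one bifurcation diagram to those of the other, and preserves the transitions they carry. The last column of Table \ref{list} therefore distinguishes all the models, except for two pairs. Of the three tangent curves of \S\,\ref{X}, the middle one carries bec in model 9 and fh in model 10. Of models 14 and 15, one has an elliptic island and the other a hyperbolic island.

A transition of List 1 with an idle parameter has just two arcs, of the same kind. This also happens in models 1, 4, 11 and 12. But there three special points merge, instead of two. Theorem \ref{B} is proved. \qed

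\medskip
Finally let $k\ge2$, and consider a transverse point of class $\mathbf X$ with $\sigma<0$, in the coordinates of \S\,\ref{X}. A smooth equivalence preserves four lines in the tangent plane of the surface:
\begin{itemize}
\item the two tangents $y=\pm\sqrt{-\sigma}\,x$ of $F_\ell$;
\item the tangent $y=x$ of $F_r$;
\item the line $x=0$, cut out by the tangent space of the manifold $\{x=0,\ a=y^2\}$ of biflecnodes.
\end{itemize}
Their cross-ratio determines $\sigma$, which is thus a smooth invariant.

By the proof of Lemma \ref{indep}, $\sigma$ is a submersion on the class $\mathbf X$. Given countably many values of $\sigma$, a generic family is transverse to their level sets. These values are then taken only on a null subset of its $(k-2)$-manifold of points of class $\mathbf X$ with $\sigma<0$ (the empty subset if $k=2$). That manifold is non-empty for a non-empty open set of families. So no countable list suffices, and Theorem \ref{A} is proved. \qed

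\end{document}
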